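\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\renewcommand\section[1]{\emph{#1}\ ---}
\newcommand\cE{{\cal E}}
\newcommand\cP{{\cal P}}
\newcommand\cN{{\cal N}}
\newcommand\cS{{\cal S}}
\newcommand\cF{{\cal F}}

\begin{document}

\title{The no-drag frame and the maximal drag in an anomalous chiral fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that causality and the second law of thermodynamics bound from both sides the drag which an anomalous fluid exerts along a magnetic field. The bound holds for any charge-conserving obstacle, at any velocity and field strength, and involves only the equation of state and the anomaly coefficients. It shrinks to zero in the no-drag frame, which therefore exists without any expansion in gradients or in the coupling to the obstacle. At small velocity $v$ the force per unit area is at most $2\rho_n v$, where the normal density $\rho_n$ is the enthalpy minus a term quadratic in the anomalous charge and entropy currents. In a strong field at zero temperature the drag on every such obstacle vanishes in a whole range of velocities, which we find exactly for a Weyl fermion. Examples with and without an anomaly saturate the bound.
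\end{abstract}

\maketitle

\section{Introduction}
A fluid with a chiral anomaly carries equilibrium currents along a magnetic field (the chiral magnetic effect, or CME) and along its vorticity~\cite{Vilenkin,FKW,SonSurowka,NeimanOz}. These currents can pass an obstacle without pushing it, as first found for a heavy quark in holography~\cite{RS}. Stephanov and Yee~\cite{SY} showed that this is general. To first order in the field and the vorticity, the second law singles out a ``no-drag frame'', in which the currents of charge, energy and entropy are polynomials in temperature and chemical potential. In other frames their argument fixes the sign of the drag, but leaves its size arbitrary.

Later work extended this picture in several directions. The polynomial form of the CME currents was found to persist in strong fields~\cite{Ammon}. For a heavy quark in a thermal field theory, an exact symmetry of the momentum-transfer distribution was derived~\cite{RSW}. It implies that a quark at rest feels no drag, but it does not limit the drag on a moving one. Sadofyev and Yin~\cite{SadYin} used Landau's criterion to argue that a strong field suppresses the longitudinal drag at all velocities (see also Ref.~\cite{FHYY}). Their calculation is of leading order in the coupling to the impurity, and they left the strongly coupled impurity as an open problem.

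How hard can an anomalous fluid push on an obstacle? If part of the fluid really flows without friction, even an opaque obstacle should be able to stop only the rest.

We shall show that this is so. Adding causality to the second law gives one inequality, Eq.~(\ref{eq:main}), valid to all orders in the field, the velocity and the coupling to the obstacle. It contains the no-drag frame and the sign of the drag of Ref.~\cite{SY}, and it also puts a ceiling on the drag. The anomaly lowers this ceiling, in some cases to zero, which answers the question left in Ref.~\cite{SadYin}.

Two ingredients of the argument have been used elsewhere. Conservation laws integrated inside a light cone bound the steady current between two reservoirs in Ref.~\cite{Doyon}. Entropy inequalities on tilted surfaces appear in Refs.~\cite{DFH,GAH}. To our knowledge, they have not been used to bound a force.

\section{Magnetized fluid with an obstacle}
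Let a uniform external field $B$ point along $z$. We make the transverse directions periodic, with an area $A$ which is macroscopic but otherwise arbitrary. The theory is invariant under translations and boosts along $z$. Its conserved charges are $Q=(H,P,N)$, where $P$ is the momentum along $z$ and $N$ stands for one or several abelian charges. In longitudinal electric fields $E$ coupled to these charges,
\begin{equation}\label{eq:anom}
\partial\cdot J=B\,CE .
\end{equation}
With several charges, $J$, $E$ and the chemical potential $\mu$ are vectors in charge space, and $C$ is a symmetric matrix.

We work in the rest frame of the obstacle. The undisturbed fluid is in the Gibbs state $e^{-\lambda\cdot Q}/Z$, with
\begin{equation}\label{eq:gibbs}
\lambda\cdot Q=\beta\,(H\cosh y-P\sinh y-\mu\cdot N),
\end{equation}
where $\beta=1/T$ and $v=\tanh y$ is the velocity of the fluid. At $y=0$ we write $T^{00}=\varepsilon$, $T^{zz}=p$, $T^{0z}=g$, $J^\alpha=(n,j)$ and $S^\alpha=(s,\sigma)$, with $\alpha=0,z$. The anomalous currents are $j$, $g$ and $\sigma$. So far they are unknown functions of $T$, $\mu$ and $B$, which we take to be smooth near the state considered. A boost gives the densities of energy, momentum, charge and entropy at any $y$:
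\begin{align}
\cE&=w\cosh^2y-p+g\sinh2y,\nonumber\\
\cP&=w\sinh y\cosh y+g\cosh2y,\nonumber\\
\cN&=n\cosh y+j\sinh y,\nonumber\\
\cS&=s\cosh y+\sigma\sinh y,\label{eq:dens}
\end{align}
where $w=\varepsilon+p$. We denote the equilibrium currents of $Q$ by $q^\alpha$, so that $q^0=(\cE,\cP,\cN)$. We also define $\Psi^\alpha=S^\alpha-\lambda\cdot q^\alpha$, whose time component is $\ln Z$ per unit volume.

The obstacle is any static modification of the theory inside a slab $|z|<z_0$ which conserves $N$. It may be a heavy quark, a porous plug or a wall. It is in place from $t=0$ on, and $z_0$ is large enough to contain the disturbance made in inserting it. Its capacity is finite: after a time $\tau$ the slab holds only $o(\tau)$ of energy, momentum, charge and entropy. The drag $f$ is the momentum it absorbs per unit time and per unit area $A$, averaged over a long time. (If this average does not converge, our results hold for each of its limit points.) The rate of absorption of $Q$ is thus $\cF=(0,f,0)$.

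We make three assumptions.

(i) No disturbance travels faster than light.

(ii) The entropy leaving a spacetime region through its future boundary is at least the entropy entering through its past boundary.

(iii) Gibbs states maximize the entropy in every frame. That is, if an arbitrary state carries charges $Q_\Sigma$ and entropy $S_\Sigma$ through a flat spacelike segment $\Sigma$ of length $\ell$, then for every trial equilibrium state $\lambda'$
\begin{equation}\label{eq:max}
S_\Sigma\le\lambda'\cdot Q_\Sigma+\int_\Sigma\Psi^\alpha(\lambda')\,d\Sigma_\alpha+o(\ell).
\end{equation}

Microscopically, (ii) expresses unitarity and subadditivity, and (iii) the positivity of relative entropy, up to terms localized at the ends of the segments. We take them as postulates, as one does in hydrodynamics. We do not assume that the disturbed fluid is near equilibrium, so wakes, shocks and ballistic propagation are all allowed.

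\section{The second law, causality and the drag}
Fix a slope $0<\kappa<1$ and a long time $\tau$, and let $\ell=\tau/(1+\kappa)$. Consider the spacetime region whose past boundary consists of the slab at $t=0$ and the two light fronts $|z|=z_0+t$. Its future boundary consists of the slab at $t=\tau$ and the two spacelike segments
\begin{equation}
t=\tau-\kappa\,(|z|-z_0),\qquad z_0<|z|<z_0+\ell ,
\end{equation}
which meet the fronts at $t=\ell$.

By (i), the fluid on the fronts is undisturbed. Per unit area, the right front lets in the charges $\ell(q^0-q^z)$ and the left front lets in $\ell(q^0+q^z)$. The same holds for the entropy. The conservation laws and (ii) then give, for the total outflow through the two segments,
\begin{equation}\label{eq:out}
Q_{\rm out}=2\ell q^0-\tau\cF+o(\tau),\qquad
S_{\rm out}\ge2\ell\cS-o(\tau).
\end{equation}

We now apply Eq.~(\ref{eq:max}) to both segments with the same $\lambda'$. The integrals equal $\ell(\Psi^0\pm\kappa\Psi^z)$, so $\Psi^z$ cancels in the sum:
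\begin{equation}\label{eq:Sout}
S_{\rm out}\le\lambda'\cdot Q_{\rm out}+2\ell\,\Psi^0(\lambda')+o(\tau).
\end{equation}
Combining Eqs.~(\ref{eq:out}) and (\ref{eq:Sout}), dividing by $2\ell$ and sending $\tau\to\infty$, we find
\begin{equation}\label{eq:kappa}
\cS\le\lambda'\cdot\Big(q^0-\frac{1+\kappa}{2}\,\cF\Big)+\Psi^0(\lambda').
\end{equation}

Now let $\kappa\to1$. The infimum of $\lambda'\cdot q^0+\Psi^0(\lambda')$ over $\lambda'$ is the equilibrium entropy density $\cS_{\rm eq}(q^0)$, regarded as a function of the conserved densities. This gives our main result:
\begin{equation}\label{eq:main}
\boxed{\ \cS_{\rm eq}(\cE,\cP-f,\cN)\ \ge\ \cS_{\rm eq}(\cE,\cP,\cN)\ }
\end{equation}
Nothing about the obstacle enters except $f$. The function $\cS_{\rm eq}$ is concave in $\cP$, with slope $-\beta\sinh y$. Equation~(\ref{eq:main}) therefore confines $\cP-f$ to an interval which starts at $\cP$, passes over the maximum of the entropy, and ends where the entropy falls below its initial value.

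For calculations it is simpler to keep the trial state $(T',\mu',y')$. Since $\lambda'\cdot\cF=-\beta'f\sinh y'$, Eq.~(\ref{eq:kappa}) becomes
\begin{equation}\label{eq:W}
-f\sinh y'\le W\equiv T'\left[\lambda'\cdot q^0+\Psi^0(\lambda')-\cS\right].
\end{equation}
By (iii) $W\ge0$, and $W=0$ at $\lambda'=\lambda$. This choice of $\lambda'$ gives $f\sinh y\ge0$, which is the sign of the drag. If $y=0$, we instead keep $T'=T$, $\mu'=\mu$ and take $y'$ small and of either sign. Then $W=O(y'^2)$, and Eq.~(\ref{eq:W}) requires
\begin{equation}\label{eq:nodrag}
f=0\qquad\mbox{at}\quad y=0 .
\end{equation}
The frame $y=0$ is thus an exact no-drag frame. For $y\neq0$, every trial state with $y'$ opposite in sign to $y$ gives an upper bound on $|f|$.

The argument also covers a rotating fluid. Take the cross section to be a sphere, add the angular momentum $L_z$ to the list $Q$, and add $-\beta\Omega L_z$ to Eq.~(\ref{eq:gibbs}). Equation~(\ref{eq:kappa}) is unchanged and gives $\lambda'\cdot\cF\le\beta'W$. An obstacle which rotates with the fluid conserves $H-\Omega L_z$, so that $\lambda\cdot\cF=0$ at $y=0$. Hence $(\lambda'-\lambda)\cdot\cF\le O(|\lambda'-\lambda|^2)$, which forces $\cF=0$. Both the drag and the torque vanish, to all orders in the vorticity. In what follows we set $\Omega=0$.

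\section{Anomalous currents in an arbitrary field}
To evaluate $W$ we need $j$, $g$ and $\sigma$. They are known~\cite{SY,Ammon}, but it is useful to see that they follow from the present assumptions at any $B$. The steps adapt familiar arguments in $1+1$ dimensions~\cite{ACF,DHN}.

First, apply weak electric fields to the state with $y=0$. Then $\dot\varepsilon=E\cdot j$ and, by Eq.~(\ref{eq:anom}), $\dot n=BCE$. To first order in $E$, the largest entropy compatible with these densities changes at the rate $\beta E\cdot(j-BC\mu)$. By (ii) and (iii) this rate cannot be negative for either sign of $E$, so $j=BC\mu$.

Next, write the first law for a unit length of fluid, letting $A$ vary at fixed flux $BA$:
\begin{multline}
T\,d(A\cS)=\cosh y\,[\,d(A\cE)+p_\perp dA\,]\\
-\sinh y\,d(A\cP)-\mu\cdot d(A\cN).
\end{multline}
The transverse stress $p_\perp$ is boost invariant. From Eq.~(\ref{eq:dens}),
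\begin{multline}
\cosh y\,d\cE-\sinh y\,d\cP=\cosh y\,d\varepsilon+\sinh y\,dg\\
+(w\sinh y+2g\cosh y)\,dy .
\end{multline}
The terms with $dy$ in the first law therefore give
\begin{equation}\label{eq:euler}
w=Ts+\mu\cdot n,\qquad 2g=T\sigma+\mu\cdot j .
\end{equation}
The second relation is the no-drag condition $K_B=0$ of Ref.~\cite{SY}.

Of the remaining terms, those with $\cosh y$ give $dp=s\,dT+n\cdot d\mu$ at fixed $B$. Those with $\sinh y$ give $d(Ag)=T\,d(A\sigma)+\mu\cdot d(Aj)$. Together with Eq.~(\ref{eq:euler}), this means
\begin{equation}
d(Ag)=A\sigma\,dT+Aj\cdot d\mu .
\end{equation}
There is no term with $dA$, so $g$ is exactly linear in $B$. Also $\sigma=\partial g/\partial T$ and $j=\partial g/\partial\mu$, and by Eq.~(\ref{eq:euler}) $g$ is homogeneous of degree two in $(\mu,T)$. Hence
\begin{gather}
j=C\mu B,\qquad \sigma=X_BTB,\nonumber\\
g=\tfrac12\left(\mu\cdot C\mu+X_BT^2\right)B .\label{eq:poly}
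\end{gather}
The constant $X_B$ is known to be fixed by the mixed gauge-gravity anomaly~\cite{LMP,JLY}.

Equations~(\ref{eq:dens}) and (\ref{eq:euler}) give $T\Psi^0=p\cosh y+g\sinh y$. With primes marking the trial state, we obtain
\begin{equation}\label{eq:Wexp}
W=(\cE+p')\cosh y'-(\cP-g')\sinh y'-\mu'\cdot\cN-T'\cS .
\end{equation}
The bound is now fixed by $p(T,\mu,B)$, $C$ and $X_B$.

\section{Normal density}
Let $x=(\mu,T)$ and $\xi=(C\mu,X_BT)$, so that $(j,\sigma)=B\xi$. Let $\chi=\partial^2p/\partial x\,\partial x$ be the susceptibility matrix, which we take to be positive definite. We expand Eq.~(\ref{eq:Wexp}) in $y$, $y'$ and $\delta x=x'-x$. The terms of order zero and one cancel by Eq.~(\ref{eq:euler}), and at second order
\begin{equation}
W=\tfrac12w(y-y')^2-(y-y')B\,\xi\cdot\delta x+\tfrac12\,\delta x\cdot\chi\,\delta x .
\end{equation}
The minimum is at $\delta x=(y-y')B\chi^{-1}\xi$ and equals $\frac12\rho_n(y-y')^2$, where
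\begin{equation}\label{eq:rho}
\rho_n=w-B^2\,\xi\cdot\chi^{-1}\xi .
\end{equation}
In particular, $\rho_n\ge0$. Choosing $y'=-y$ in Eq.~(\ref{eq:W}), we find
\begin{equation}\label{eq:linear}
0\le f/v\le2\rho_n+O(v).
\end{equation}
The drag coefficient, which is arbitrary in Ref.~\cite{SY}, is thus bounded by equilibrium data. Any nonzero CME current of charge or entropy lowers the bound below $2w$.

The quantity $\rho_n$ plays the role of the normal density in Landau's two-fluid model~\cite{LL}. Suppose that a dilute lattice of impurities brings the fluid from a small velocity $v$ to the no-drag frame. To first order $\cN$ and $\cS$ are unchanged, so Eq.~(\ref{eq:dens}) requires
\begin{equation}\label{eq:thermo}
(\delta\mu,\delta T)=vB\,\chi^{-1}\xi .
\end{equation}
The momentum density goes from $g+wv$ to $g+B\xi\cdot\delta x$, and the lattice receives only $\rho_nv$. The rest of the momentum is tied to energy and charge by the anomaly, as in a Mazur projection~\cite{Mazur}. Equation~(\ref{eq:thermo}) is a thermomechanical effect of the kind suggested in Ref.~\cite{SY}. It is linear in $v$, unlike frictional heating.

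\section{Critical velocity}
The bound also has a simple form at finite velocity. We measure $p$ and $\varepsilon$ from their values in the boost-invariant vacuum, which leaves $W$ unchanged. The vacuum has no entropy and no charges, so Eq.~(\ref{eq:max}) applied to it gives $\Psi^0\ge0$ for all $y$. This means
\begin{equation}\label{eq:Delta}
\Delta(x)\equiv p-|g|\ge0 ,
\end{equation}
i.e., the pressure is never smaller than the anomalous energy current.

Orient $z$ so that $g\ge0$, and take the trial state $x'=e^{y-y'}x$. We substitute $p=g+\Delta$ and $w=2g+w_\Delta$, with $w_\Delta=x\cdot\partial\Delta/\partial x$, into Eq.~(\ref{eq:Wexp}), using $g'=e^{2(y-y')}g$. The terms with $g$ add up to $g\,e^{2y-y'}(1-2+1)=0$, and what remains is
\begin{equation}\label{eq:WD}
W=(\Delta'-\Delta)\cosh y'-w_\Delta\cosh y\,\sinh(y-y').
\end{equation}
At $y=0$ and $y'\to\infty$ we have $\Delta'\to0$, so $W\ge0$ shows that $w_\Delta\ge\Delta\ge0$.

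For $y\ge0$ we put $y'=-\eta$ with any $\eta>0$ and drop the negative terms in Eq.~(\ref{eq:WD}). For $y\le0$ we send $y'\to\infty$. Equation~(\ref{eq:W}) then gives
\begin{align}
0\le f&\le\coth\eta\;\Delta(e^{y+\eta}x), && y\ge0,\label{eq:up}\\
0\le-f&\le w_\Delta\,e^{|y|}\cosh y-\Delta, && y\le0 .\label{eq:down}
\end{align}
At any velocity, the drag is controlled by the pressure in excess of the anomalous part.

At $T=0$ the drag can vanish identically, even when both chiralities are present. Equations~(\ref{eq:W}) and (\ref{eq:Wexp}) remain valid as $T'\to0$. Suppose that, in an open set $U$ of chemical potentials,
\begin{equation}\label{eq:KM}
p=\tfrac12\,\mu\cdot K\mu,\qquad M\equiv BK^{-1}C,\qquad M^2=1,
\end{equation}
with a constant positive matrix $K$. The last condition says that the chiral magnetic waves~\cite{CMW} move at the speed of light.

Define $\mu_y=e^{yM}\mu=(\cosh y+M\sinh y)\mu$. Since $KM$ is symmetric, Eq.~(\ref{eq:dens}) gives, for $\mu\in U$,
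\begin{equation}
\cN=K\mu_y,\quad\cE=\tfrac12\,\mu_y\cdot K\mu_y,\quad\cP=\tfrac12\,\mu_y\cdot KM\mu_y .
\end{equation}
The densities depend on $\mu$ and $y$ only through $\mu_y$. If $\mu_y$ also lies in $U$, so does $\mu'=e^{-y'M}\mu_y$ for small $y'$ of either sign. These trial states have the same densities as the actual state, so $W=0$ for all of them. Equation~(\ref{eq:W}) then yields
\begin{equation}\label{eq:landau}
f=0\qquad\mbox{whenever}\quad\mu\in U,\quad e^{yM}\mu\in U .
\end{equation}
This is a Landau criterion which holds for obstacles of arbitrary strength. The single no-drag frame widens into a range of frames.

\section{Examples}
Consider first a free right-handed Weyl fermion of unit charge, with $C=1/(4\pi^2)$, $X_B=1/12$ and $B>0$. The lowest Landau level contributes exactly $g$ to the pressure. The other levels have a gap $m=\sqrt{2B}$ and make up $\Delta$. At $T=0$, Eq.~(\ref{eq:KM}) holds with $M=1$ for $|\mu|<m$. No obstacle then feels any drag if
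\begin{equation}\label{eq:yc}
y<y_c=\ln\big(\sqrt{2B}/|\mu|\big).
\end{equation}
This range cannot be extended. For $y>y_c$, the Fermi energy in the frame of the obstacle exceeds $m$. A weak potential which varies across the field then scatters fermions into the empty first excited level, and so takes momentum from them.

For $0<T\ll m-|\mu|$, the first excited level gives
\begin{equation}
\Delta\simeq\frac{BT}{\pi}\sqrt{\frac{mT}{2\pi}}\;e^{-m/T}\cosh\frac\mu T .
\end{equation}
By Eqs.~(\ref{eq:up}) and (\ref{eq:down}), the drag on every obstacle is exponentially small in $1/T$ at any fixed $y<y_c$.

Next take a Dirac fermion, and an obstacle which conserves the right- and left-handed charges separately. Reference~\cite{SadYin} noted that a strongly coupled impurity could now feel a drag, through processes that involve both chiralities. At $T=0$ we have $M={\rm diag}(1,-1)$ for $|\mu_{R,L}|<m$. Equation~(\ref{eq:landau}) excludes any drag as long as $|\mu_R|e^{y}$ and $|\mu_L|e^{-y}$ also stay below $m$. At finite $T$ in the lowest Landau level,
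\begin{equation}
p=\frac{B(\mu_R^2+\mu_L^2)}{8\pi^2}+\frac{BT^2}{12},\qquad X_B=0,
\end{equation}
and Eq.~(\ref{eq:rho}) gives $\rho_n=BT^2/6$. At small $v$, all such processes together produce at most $f=BT^2v/3$, however dense the fluid is.

If the obstacle may flip chirality, only the vector charge is conserved. We then set $\mu_R=\mu_L$, and $C=X_B=0$. A thick mass barrier reflects every fermion, so $f=2\cP$. Since $\cS_{\rm eq}$ is even in $\cP$, this is an equality in Eq.~(\ref{eq:main}) at all $T$, $\mu$ and $y$.

The bound can also be reached in the presence of an anomaly. Take $N_R$ right-handed and $N_L$ left-handed species in the lowest Landau level at $T=0$, with only the total charge conserved. With $k_{R,L}=N_{R,L}B/(4\pi^2)$, we have $BC=k_R-k_L$ and $p=\frac12(k_R+k_L)\mu^2$, so that
\begin{equation}
\rho_n=\frac{4k_Rk_L}{k_R+k_L}\,\mu^2 .
\end{equation}
The two channels arrive at the obstacle with chemical potentials $\mu_{R,L}=\mu e^{\pm y}$. Each carries a charge flux $k_i\mu_i$ and an energy flux $k_i\mu_i^2/2$. Let the obstacle act on the bosonized currents as
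\begin{equation}
\mu_i\to\tilde\mu_i=2\bar\mu-\mu_i,\qquad\bar\mu=\frac{k_R\mu_R+k_L\mu_L}{k_R+k_L}.
\end{equation}
This is the lossless Andreev-type reflection known from quantum Hall junctions~\cite{SCF}. It is an orthogonal map of the amplitudes $\sqrt{k_i}\,\mu_i$, and it conserves charge and energy. The force is twice the energy flux gained by the left-movers:
\begin{equation}
f=k_L(\tilde\mu_L^2-\mu_L^2)=\frac{8k_Rk_L}{k_R+k_L}\,\mu\bar\mu\,\sinh y .
\end{equation}
At small $v$ this tends to $2\rho_nv$. Thus neither the factor 2 nor the anomalous term in Eqs.~(\ref{eq:rho}) and (\ref{eq:linear}) can be improved under our assumptions. In this scale-invariant limit the bound takes the same form as the unitarity bound on charge transmission through a conformal interface~\cite{FKOT}.

\section{Conclusions}
We found that causality and the second law confine the drag to an interval fixed by equilibrium thermodynamics, Eq.~(\ref{eq:main}). The no-drag frame is the state of maximal entropy at given energy and charge, where this interval closes. It is therefore exact in the field, the vorticity and the coupling to the obstacle.

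Away from that frame, the analogy with a superfluid becomes quantitative. The anomaly determines a normal density, Eq.~(\ref{eq:rho}), which limits the drag on any obstacle. When the anomalous modes account for the whole pressure, it also determines a critical velocity, Eq.~(\ref{eq:landau}).

The results have limits. They concern the force along an external field, and we have not extended the vortical coefficients of Ref.~\cite{SY} beyond first order. The ceiling on the total force is proportional to $A$. It is therefore informative for dense or opaque obstacles, and weak for one small impurity in a wide channel, although the statements that $f=0$ hold for any $A$. A bound in terms of the size of a single impurity, and the extension to dynamical electromagnetic fields, remain open.

\end{document}
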